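\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\renewcommand\P{\mathbb P}
\newcommand\Z{\mathbb Z}
\renewcommand\setminus\smallsetminus

\title[The zero-or-infinity law for planar percolation]{A short proof of the zero-or-infinity law for planar percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glazman, Harel and Zelesko proved that a site percolation on a locally finite planar graph has either no infinite cluster or infinitely many, provided it is tail trivial, positively associated and dominated by its complement. Their theorem settled Conjecture~8 of Benjamini and Schramm. We give a short, self-contained proof of it in full generality. Planarity enters only through the cyclic order of the edges at one vertex of a finite graph, and the clusters are counted by the pigeonhole principle. No control of an infinite embedding and no coupling are needed. The argument also shows what remains true without tail triviality.
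\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the plane, an open path and a closed path cannot cross. This observation has guided two-dimensional percolation since Harris~\cite{Har60} combined it with a correlation inequality to show that bond percolation on~$\Z^2$ has no infinite cluster at parameter~$1/2$. Zhang's argument (see~\cite[Chapter~11]{Gri99}) isolates the mechanism: if each side of a large box is joined to infinity in both colours, then the two colours cannot each have a unique infinite cluster. That argument relies on the rotations of the lattice. Later versions~\cite{She05,DRT19} need only its translations.

Benjamini and Schramm~\cite[Conjecture~8]{BS96} predicted that no symmetry is needed: on any planar graph, if Bernoulli site percolation at~$1/2$ has an infinite cluster, then it has infinitely many. Grimmett and Li~\cite{GL25} confirmed this for quasi-transitive graphs. Glazman, Harel and Zelesko~\cite{GHZ25} then proved it in general, and for a wide class of dependent processes. The purpose of this note is to give a simpler proof of their theorem.

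\subsection{Site percolation on planar graphs}

Throughout, $G=(V,E)$ is a countable, locally finite planar graph, not necessarily connected. A \emph{site percolation} is a random element~$\sigma$ of~$\{0,1\}^V$ with the product $\sigma$-algebra. The vertices with~$\sigma_v=1$ are \emph{open} and the others are \emph{closed}. An \emph{open cluster} is a connected component of the subgraph induced by the open vertices, and~$N_\infty$ is the number of infinite open clusters. An event is \emph{increasing} if it is preserved by opening vertices, and is a \emph{tail event} if it is unaffected by changes at finitely many vertices. The percolation~$\sigma$ is called
\begin{itemize}
	\item \emph{tail trivial} if every tail event has probability~$0$ or~$1$;
	\item \emph{positively associated} if $\P(\sigma\in A\cap B)\geq\P(\sigma\in A)\,\P(\sigma\in B)$ for all increasing~$A,B$;
	\item \emph{stochastically dominated by~$1-\sigma$} if $\P(\sigma\in A)\leq\P(1-\sigma\in A)$ for all increasing~$A$.
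\end{itemize}
Bernoulli percolation of parameter~$p\leq 1/2$ has all three properties.

\begin{theorem}[{\cite[Theorem~1]{GHZ25}}]\label{thm:main}
	Let~$\sigma$ be a site percolation on an infinite, locally finite planar graph. If~$\sigma$ is tail trivial, positively associated and stochastically dominated by~$1-\sigma$, then either~$N_\infty=0$ almost surely or~$N_\infty=\infty$ almost surely.
\end{theorem}

In~\cite{GHZ25}, this theorem is applied to unimodular planar graphs and to the loop~$\mathrm O(n)$ model. Those applications use only its statement, and we do not revisit them.

The proof in~\cite{GHZ25} is the only one known to us in this generality. It first redraws~$G$, by repeated use of the Riemann mapping theorem, so that no accumulation point lies on the graph. It then finds an accumulation point approached by an infinite cluster and builds an exhaustion by domains adapted to that point. The boundary of one domain is cut into many arcs, each likely to send an arm of each colour to the chosen point. Finally, Strassen's coupling and a topological induction turn these arms into distinct clusters.

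Li~\cite{Li26} studies Bernoulli percolation at~$p>1/2$ by a related method, based on an embedding of the Freudenthal compactification of~$G$, and quotes Theorem~\ref{thm:main} for~$p\leq1/2$. In another direction, Klausen and Kravitz~\cite{KK26} and Tim\'ar~\cite{Tim26} prove non-coexistence in half-planes for invariant processes without positive association.

\subsection{Percolation without tail triviality}

A small change in our proof gives the following statement, of which Theorem~\ref{thm:main} is the tail trivial case.

\begin{theorem}\label{thm:no-tail}
	Let~$\sigma$ be a site percolation on an infinite, locally finite planar graph. If~$\sigma$ is positively associated and stochastically dominated by~$1-\sigma$, then $\P(1\leq N_\infty<\infty)<1$.
\end{theorem}

The bound~$1$ cannot be lowered. Join~$r$ disjoint rays to a new vertex, and use~$r+1$ independent fair coins to colour the new vertex and each ray as a whole. This process is positively associated by Harris's inequality and has the same law as its complement, while $\P(1\leq N_\infty<\infty)=1-2^{-r}$.

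\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

Suppose that~$1\leq N_\infty<\infty$, and let~$M$ be a likely upper bound on~$N_\infty$. Take a finite set~$K$ that is extremely likely to meet all infinite open clusters. Far from~$K$, we find a deterministic connected set~$U$ with finite boundary that almost surely meets an infinite open cluster. Contracting~$U$ to a point orders its boundary cyclically. By positive association, this boundary can be cut into~$4M^2$ arcs that are likely all to be joined to~$K$. Since~$U$ is far away, at most~$M$ clusters of~$G\setminus U$ are likely to make these connections.

The event that at most~$M$ open clusters suffice to touch all the arcs is \emph{increasing}. By domination, it is at least as likely for closed clusters. But it cannot hold for both colours at once, because some open cluster and some closed cluster would then share four arcs and would have to cross.

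The cutting into arcs (Lemma~\ref{lem:split}) is due to Glazman, Harel and Zelesko~\cite[Lemma~2.5]{GHZ25}, who point to precedents in the work of Tassion~\cite{Tas16} and Karrila. The plan of playing many open arms against many closed ones is also theirs, and our choice of~$U$ is a one-step version of their choice of an accumulation point. The pigeonhole step is a crude form of the Davenport--Schinzel bound~\cite{DS65} for sequences with no pattern~$abab$.

Two things are new. First, the arcs sit at the far end of the arms, around the contracted set~$U$. This removes the redrawing of~$G$, the accumulation points and the domains. Second, the scarcity of clusters is expressed by an increasing event. This removes the coupling, and the pigeonhole principle then replaces the induction.

\section{Arcs around a connected set: proof of Theorem~\ref{thm:main}}
\label{sec:proof}

For~$U\subseteq V$, let~$G\setminus U$ be the subgraph induced by~$V\setminus U$, and let~$\partial U$ be the set of vertices outside~$U$ that have a neighbour in~$U$. A path is open if all its vertices, endpoints included, are open. Clusters of~$G\setminus U$ are defined using paths in~$G\setminus U$ only.

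In the three lemmas below, $U$ is a connected set of vertices with~$\partial U$ finite, and~$\sigma$ is positively associated and stochastically dominated by~$1-\sigma$. The first lemma is a standard fact, and is our only use of planarity.

\begin{lemma}\label{lem:order}
	The set~$\partial U$ has an enumeration~$v_1,\dots,v_L$ such that, whenever~$a<b<c<d$, every path in~$G\setminus U$ from~$v_a$ to~$v_c$ meets every path in~$G\setminus U$ from~$v_b$ to~$v_d$.
\end{lemma}

\begin{proof}
	Suppose first that~$G$ is finite. Contract~$U$ to a vertex~$u$, discard loops and repeated edges, and draw the resulting planar graph. List the neighbours of~$u$ in the clockwise order of their edges at~$u$. A path in~$G\setminus U$ from~$v_a$ to~$v_c$ forms a cycle with~$u$, and the edges~$uv_b$ and~$uv_d$ leave~$u$ on opposite sides of this cycle. The Jordan curve theorem gives the claim.

	For infinite~$G$, suppose that each of the~$L!$ enumerations is violated by some pair of disjoint paths. Form a finite subgraph from these paths, a large finite connected piece of~$U$, and an edge from each vertex of~$\partial U$ to that piece. This subgraph contradicts the finite case.
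\end{proof}

Fix such an enumeration. By \emph{consecutive arcs}~$I_1,\dots,I_n$ we mean sets of the form $I_j=\{v_i: t_{j-1}<i\leq t_j\}$, where $0=t_0\leq t_1\leq\dots\leq t_n\leq L$. Given~$K\subseteq V\setminus U$ and~$I\subseteq\partial U$, set
\[
	q(I):=\P(\text{no open path in~$G\setminus U$ joins~$K$ to~$I$}).
\]

\begin{lemma}\label{lem:split}
	Let~$n\geq1$ and~$\eta\in(0,1)$. If~$q(\partial U)\leq\eta^n$, then there are consecutive arcs~$I_1,\dots,I_n$ with~$q(I_j)\leq2\eta$ for every~$j$.
\end{lemma}

\begin{proof}
	Positive association, which passes to complements of increasing events, gives $q(I\cup J)\geq q(I)\,q(J)$. Domination gives $q(\{v\})\geq\P(\sigma_v=0)\geq1/2$. Hence the numbers $Q_t:=q(\{v_1,\dots,v_t\})$ satisfy $Q_0=1$, $Q_t\geq Q_{t-1}/2$ and~$Q_L\leq\eta^n$. For~$0\leq j\leq n$, let~$t_j$ be the first~$t$ with~$Q_t\leq\eta^j$. Then $\eta^j/2\leq Q_{t_j}\leq\eta^j$, and the corresponding arcs satisfy
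	\[
		q(I_j)\leq Q_{t_j}/Q_{t_{j-1}}\leq2\eta. \qedhere
	\]
\end{proof}

\begin{lemma}\label{lem:pigeon}
	Let~$M\geq1$ and~$n=4M^2$, and let~$I_1,\dots,I_n$ be consecutive arcs. Let~$A$ be the event that there are at most~$M$ open clusters of~$G\setminus U$ whose union meets every~$I_j$. Then~$\P(\sigma\in A)\leq1/2$.
\end{lemma}

\begin{proof}
	Suppose that both~$\sigma$ and~$1-\sigma$ belong to~$A$. Then each arc can be assigned a pair, consisting of an open and a closed cluster of~$G\setminus U$ that both meet it, so that at most~$M^2$ different pairs are used. Some pair~$(C,D)$ is thus assigned to four arcs. The cluster~$C$ joins the first of these to the third, and~$D$ joins the second to the fourth. Since~$C$ and~$D$ are disjoint, this contradicts Lemma~\ref{lem:order}.

	The events~$\{\sigma\in A\}$ and~$\{1-\sigma\in A\}$ are therefore disjoint. Moreover, $A$ is increasing, because opening vertices only enlarges or merges the chosen clusters. By domination,
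	\[
		2\,\P(\sigma\in A)\leq\P(\sigma\in A)+\P(1-\sigma\in A)\leq1. \qedhere
	\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Closing a vertex breaks its cluster into finitely many pieces, so~$\{N_\infty=0\}$ and~$\{N_\infty=\infty\}$ are tail events. It therefore suffices to reach a contradiction from the assumption that~$1\leq N_\infty<\infty$ almost surely. We make four deterministic choices, in the following order.

	\begin{enumerate}
		\item Choose an integer~$M$ with~$\P(N_\infty>M)<1/8$. Set~$n:=4M^2$ and~$\eta:=1/(8n)$.

		\item Choose a finite set~$K$ that meets every infinite open cluster with probability at least~$1-\eta^n$. This is possible because~$N_\infty<\infty$ almost surely.

		\item Choose a finite set~$\Lambda\supseteq K$ such that, with probability at least~$7/8$, both of the following hold:
		\begin{itemize}
			\item[(i)] every finite open cluster~$C$ that meets~$K$ satisfies~$C\cup\partial C\subseteq\Lambda$;
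			\item[(ii)] any two vertices of~$K$ in the same open cluster are joined by an open path in~$\Lambda$.
		\end{itemize}
		This is possible because~$K$ is finite, so every configuration satisfies~(i) and~(ii) once~$\Lambda$ is large enough.

		\item Choose a component~$U$ of~$G\setminus\Lambda$ that almost surely contains an infinite open path. To see that one exists, note that an infinite cluster contains an infinite self-avoiding path, which eventually stays in a single component of~$G\setminus\Lambda$. There are countably many components, and for each of them the event that it contains an infinite open path is a tail event. One of these events must have probability one.
	\end{enumerate}

	The set~$U$ is connected and disjoint from~$K$, and~$\partial U\subseteq\Lambda$ is finite, so the lemmas apply. Almost surely, some infinite open cluster meets~$U$. If this cluster also meets~$K$, then an open path from~$K$ to~$U$, stopped just before it first enters~$U$, joins~$K$ to~$\partial U$ in~$G\setminus U$. Thus~$q(\partial U)\leq\eta^n$ by the choice of~$K$. Take the arcs~$I_1,\dots,I_n$ given by Lemma~\ref{lem:split}. With probability at least~$1-2\eta n=3/4$,
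	\begin{itemize}
		\item[(iii)] every~$I_j$ is joined to~$K$ by an open path in~$G\setminus U$.
	\end{itemize}

	With probability greater than $1-\frac18-\frac18-\frac14=\frac12$, we have~$N_\infty\leq M$ together with~(i), (ii) and~(iii). On this event, consider the open clusters of~$G\setminus U$ that meet both~$K$ and~$\partial U$, and recall that~$\Lambda\cap U=\emptyset$. By~(i), each of them lies in an infinite open cluster of~$G$. By~(ii), no two lie in the same one. So there are at most~$M$ of them, and by~(iii) their union meets every~$I_j$. Hence~$\P(\sigma\in A)>1/2$, contradicting Lemma~\ref{lem:pigeon}.
\end{proof}

\section{Removing tail triviality: proof of Theorem~\ref{thm:no-tail}}

\begin{proof}[Proof of Theorem~\ref{thm:no-tail}]
	Assume that~$1\leq N_\infty<\infty$ almost surely. From this assumption on, the preceding proof used tail triviality only to choose~$U$. We make that choice by positive association instead.

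	Let~$U_1,U_2,\dots$ be the components of~$G\setminus\Lambda$, and let~$E_i$ be the increasing event that~$U_i$ contains an infinite open path. Almost surely, at least one~$E_i$ occurs. Also, only finitely many occur, because~$N_\infty<\infty$ and all but finitely many~$U_i$ are components of~$G$ itself. So, for some~$r$, the decreasing event~$F:=\bigcap_{i>r}E_i^c$ has positive probability. Positive association gives
	\[
		0=\P\Big(\bigcap_iE_i^c\Big)\geq\P(F)\prod_{i\leq r}\P(E_i^c).
	\]
	Thus~$\P(E_i)=1$ for some~$i\leq r$, and we take~$U:=U_i$.
\end{proof}

\begin{thebibliography}{GHZ25}

\bibitem[BS96]{BS96}
I.~Benjamini and O.~Schramm, \emph{Percolation beyond~$\Z^d$, many questions and a few answers}, Electron. Comm. Probab. \textbf{1} (1996), 71--82.

\bibitem[DS65]{DS65}
H.~Davenport and A.~Schinzel, \emph{A combinatorial problem connected with differential equations}, Amer. J. Math. \textbf{87} (1965), 684--694.

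\bibitem[DRT19]{DRT19}
H.~Duminil-Copin, A.~Raoufi, and V.~Tassion, \emph{Sharp phase transition for random-cluster and Potts models via decision trees}, Ann. of Math. (2) \textbf{189} (2019), 75--99.

\bibitem[GHZ25]{GHZ25}
A.~Glazman, M.~Harel, and N.~Zelesko, \emph{Planar percolation and the loop~$\mathrm O(n)$ model}, arXiv:2508.20917 (2025).

\bibitem[Gri99]{Gri99}
G.~Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem[GL25]{GL25}
G.~Grimmett and Z.~Li, \emph{Hyperbolic site percolation}, Random Structures Algorithms (2025).

\bibitem[Har60]{Har60}
T.~E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem[KK26]{KK26}
F.~R. Klausen and N.~Kravitz, \emph{Half-plane non-coexistence without FKG}, arXiv:2602.12261 (2026).

\bibitem[Li26]{Li26}
Z.~Li, \emph{Planar site percolation, end structure, and the Benjamini--Schramm conjecture}, arXiv:2601.09958 (2026).

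\bibitem[She05]{She05}
S.~Sheffield, \emph{Random surfaces}, Ast\'erisque \textbf{304} (2005).

\bibitem[Tas16]{Tas16}
V.~Tassion, \emph{Crossing probabilities for Voronoi percolation}, Ann. Probab. \textbf{44} (2016), 3385--3398.

\bibitem[Tim26]{Tim26}
\'A.~Tim\'ar, \emph{Parabolic-hyperbolic dichotomy through half-plane coexistence}, arXiv:2603.13642 (2026).

\end{thebibliography}

\end{document}
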